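\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist{label={\textup{(\roman*)}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Example}{Example}
\newtheorem*{obs}{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lp}{\mathcal{L}^{+}}
\newcommand{\LL}{{\mathcal{L}^{+\,2}}}
\newcommand{\clran}{\overline{\mathrm{ran}}\,}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Products of two positive operators]{An explicit functional
  calculus for products of two positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{products of positive operators; generalized scalar
  operators; functional calculus; quasi-affinity}
\subjclass[2020]{47A60, 47B40, 47A05}

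\begin{abstract}
  Contino, Dritschel, Maestripieri and Marcantognini proved that a
  product $T$ of two bounded positive Hilbert space operators is a
  generalized scalar operator with a $C^2([0,\|T\|])$ functional
  calculus.  A proof of a few lines is given, in which the calculus is
  written down explicitly and only one derivative is needed.  The
  calculus extends to H\"older functions of exponent $1/2$, and this
  exponent is optimal.  Their structure theorems on quasi-affinity to
  a positive operator are also obtained by elementary means.
\end{abstract}

\maketitle

\section{Introduction}

Why should a product of two positive operators have a rich functional
calculus?  For matrices the reason is that such a product is similar
to a positive matrix~\cite{Wu}.  In infinite dimensions, a member of
the class $\LL$ of these products need not even be quasi-affine to a
positive operator.  Nevertheless, Contino, Dritschel, Maestripieri and
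Marcantognini showed that every $T\in\LL$ is a generalized scalar
operator and has a $C^2([0,\|T\|])$ functional
calculus~\cite[Theorem~5.4]{CDMM}.  This is taken here as the main
theorem of their paper, and the purpose of this note is to prove it
directly.

The proof in \cite{CDMM} has three stages.  When one factor has closed
range, a corner of $T$ is similar to a positive operator, and this
gives a growth estimate for the resolvent.  A dilation to the product
of a positive operator and a projection carries the estimate over to
all of $\LL$.  Finally, a theorem of local spectral
theory~\cite[Theorem~1.5.19]{LN} converts resolvent growth into a
functional calculus, the $C^2$ assertion being referred to the proof
of that theorem.  All three stages can be dispensed with.  If $T=AB$
and $f(t)=f(0)+t\tilde f(t)$, put
\begin{equation}
  \label{eq:intro}
  f(T)=f(0)1+AB^{1/2}\,\tilde f(B^{1/2}AB^{1/2})\,B^{1/2}.
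\end{equation}
Multiplying two such expressions shows that $f\mapsto f(T)$ is a
homomorphism, and it is visibly continuous in the $C^1$ norm.

The ideas behind \eqref{eq:intro} have a history.  Comparison of $AB$
with $B^{1/2}AB^{1/2}$ is the standard way to locate its spectrum; see
\cite{HO} and \cite[Lemma~4.1]{CDMM}.  Barnes~\cite{Barnes} studied the
properties common to $RQ$ and $QR$ in general, and Benhida and
Zerouali~\cite{BZ} showed that decomposability and subscalarity are
among them.  The closest work concerns Kre\u{\i}n spaces, where
Bogn\'ar~\cite{Bognar}, Dritschel~\cite{Dritschel}, and Kaltenb\"ack
and Pruckner~\cite{KP} derive spectral theory from that of an
auxiliary selfadjoint operator on a Hilbert space.  In particular,
\eqref{eq:intro} has the same shape as the calculus of \cite{KP} for
the definitizing polynomial $t$, and the device itself is not claimed
as new.  The point is that it applies to $\LL$ as it stands, with no
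Kre\u{\i}n space and with neither factor invertible, and that nothing
else is then required.  No result of these papers is used.

Section~\ref{sec:calculus} contains the proof.  It also shows that one
polar decomposition enlarges the calculus to all Borel functions
satisfying a H\"older condition of exponent $1/2$ at the origin.
Sections~\ref{sec:qa} and~\ref{sec:general}, which are independent of
this, treat the two structure theorems \cite[Theorems~7.1
and~8.3]{CDMM}.  The constructions there are largely those of
\cite{CDMM}, and the saving is in the prerequisites: Sebesty\'en's
theorem~\cite{Seb}, rigged Hilbert spaces, and the results of Hassi,
Sebesty\'en and de~Snoo~\cite{HSS} are no longer needed.  The last
section shows that the exponent $1/2$ cannot be lowered.

\section{Preliminaries}

Let $\HH$ be a complex Hilbert space, not necessarily separable.  The
bounded operators on $\HH$ form the algebra $L(\HH)$, with identity
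$1$ and positive cone $\Lp$, and
\begin{equation*}
  \LL=\{AB: A,B\in\Lp\}.
\end{equation*}
The orthogonal projection onto a closed subspace $\M$ is $P_\M$.  On a
compact interval $I$, the identity function is written $t$ and the
supremum norm $\|\cdot\|_\infty$.

\begin{Def}
  A \emph{$C^k(I)$ functional calculus} for $T\in L(\HH)$ is a
  continuous algebra homomorphism $\Phi:C^k(I)\to L(\HH)$ with
  $\Phi(1)=1$ and $\Phi(t)=T$.  The operator $T$ is \emph{generalized
    scalar} if some continuous algebra homomorphism
  $C^\infty(\mathbb C)\to L(\HH)$ sends $1$ to $1$ and $z$ to $T$.
  Here $C^\infty(\mathbb C)$ carries the topology of locally uniform
  convergence of all derivatives.
\end{Def}

The main theorem rests on two textbook facts.  First, if $S$ is
selfadjoint with $\sigma(S)\subseteq I$, then $h\mapsto h(S)$ is a
unital homomorphism on $C(I)$, and indeed on the bounded Borel
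functions, which sends $t$ to $S$ and satisfies
$\|h(S)\|\le\|h\|_\infty$.  Second,
\begin{equation}
  \label{eq:jacobson}
  \sigma(RQ)\cup\{0\}=\sigma(QR)\cup\{0\},\qquad R,Q\in L(\HH).
\end{equation}
The later results also use the polar decomposition and Douglas'
lemma~\cite{Douglas}: if $T,X\in L(\HH)$ and $\ran T\subseteq\ran X$,
then $T=XZ$ for some $Z\in L(\HH)$.

\section{The functional calculus for $\LL$}
\label{sec:calculus}

\begin{thm}
  \label{thm:main}
  Let $T=AB$ with $A,B\in\Lp$, and let $I=[0,\|T\|]$.  Then $T$ has a
  $C^1(I)$ functional calculus $\Phi$ satisfying
  \begin{equation}
    \label{eq:bound}
    \|\Phi(f)\|\le|f(0)|+\|A\|\,\|B\|\,\|f'\|_\infty .
  \end{equation}
  In particular, $T$ has a $C^2(I)$ functional calculus and is
  generalized scalar.
\end{thm}

\begin{proof}
  For $T=0$ take $\Phi(f)=f(0)1$, so assume $T\ne0$.  Put $R=AB^{1/2}$
  and $Q=B^{1/2}$.  Then $RQ=T$, while $S:=QR=B^{1/2}AB^{1/2}$ is
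  positive.  By \eqref{eq:jacobson}, $\sigma(S)\subseteq I$.

  Each $f\in C^1(I)$ equals $f(0)+t\tilde f$ for exactly one
  $\tilde f\in C(I)$, namely $\tilde f(t)=\int_0^1f'(st)\,ds$.  Define
  \begin{equation*}
    \Phi(f)=f(0)1+R\,\tilde f(S)\,Q .
  \end{equation*}
  Then $\Phi$ is linear, $\Phi(1)=1$ and $\Phi(t)=RQ=T$.  Since
  $\|\tilde f\|_\infty\le\|f'\|_\infty$, \eqref{eq:bound} holds.  For
  $f,g\in C^1(I)$ one has
  $\widetilde{fg}=f(0)\tilde g+g(0)\tilde f+\tilde f\,t\,\tilde g$,
  and so, because $QR=S$,
  \begin{equation}
    \label{eq:mult}
    \begin{split}
      \Phi(f)\Phi(g)
      &=f(0)g(0)1+R\bigl(f(0)\tilde g(S)+g(0)\tilde f(S)
        +\tilde f(S)\,QR\,\tilde g(S)\bigr)Q\\
      &=\Phi(fg).
    \end{split}
  \end{equation}
  The last assertion follows on composing $\Phi$ with the inclusion
  $C^2(I)\to C^1(I)$ and with the restriction map
  $C^\infty(\mathbb C)\to C^1(I)$, both of which are continuous unital
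  homomorphisms preserving the identity function.
\end{proof}

This completes the proof of \cite[Theorem~5.4]{CDMM}.  By taking a
square root of $A$ as well, it is possible to divide by $\sqrt t$ in
place of $t$.  For a function $f$ on $I$, set
\begin{equation*}
  [f]=\sup_{t\in I,\ t>0}\frac{|f(t)-f(0)|}{\sqrt t}.
\end{equation*}
The Borel functions with $[f]<\infty$ are bounded and form an algebra
$\mathcal A$, which contains the H\"older algebra $C^{1/2}(I)$.

\begin{prop}
  \label{prop:holder}
  Let $T=AB\neq0$ with $A,B\in\Lp$.  Then $\Phi$ extends to a
  homomorphism from $\mathcal A$ to $L(\HH)$ such that
  \begin{equation}
    \label{eq:holder}
    \|\Phi(f)-f(0)1\|\le\|A\|^{1/2}\|B\|^{1/2}\,[f].
  \end{equation}
\end{prop}

\begin{proof}
  Keep the notation of the last proof.  The polar decomposition of
  $A^{1/2}B^{1/2}$ is $US^{1/2}$, where $U^*U$ is the projection onto
  $\clran S$.  With $V=A^{1/2}U$,
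  \begin{equation*}
    R=VS^{1/2}\qquad\text{and}\qquad QV=S^{1/2}U^*U=S^{1/2}.
  \end{equation*}
  Write $f\in\mathcal A$ as $f(0)+\sqrt t\,\hat f$ with $\hat f(0)=0$,
  so that $\hat f$ is Borel and $\|\hat f\|_\infty=[f]$.  Define
  $\Phi(f)=f(0)1+V\hat f(S)Q$.  This is linear in $f$ and satisfies
  \eqref{eq:holder}.  For $f\in C^1(I)$ it agrees with the earlier
  definition, since then $\hat f=\sqrt t\,\tilde f$.  Finally,
  $\widehat{fg}=f(0)\hat g+g(0)\hat f+\hat f\sqrt t\,\hat g$ and
  $QV=S^{1/2}$, so multiplicativity follows as in \eqref{eq:mult}.
\end{proof}

\begin{obs}
  It follows that every $T\in\LL$ has a bounded square root, namely
  $\Phi(\sqrt t\,)$ when $T\ne0$.  In \cite[Proposition~7.5]{CDMM} a
  square root is constructed for those $T$ which are quasi-affine to a
  positive operator.
\end{obs}

\section{$\LL$ and quasi-affinity}
\label{sec:qa}

The terminology is that of \cite{CDMM}.  A \emph{quasi-affinity} is an
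injective element of $L(\HH)$ with dense range, and $T$ is
\emph{quasi-affine} to $C$ when $TX=XC$ for some quasi-affinity $X$.
A pair $A,B\in\Lp$ is \emph{optimal} for $T$ when $T=AB$,
$\ker B=\ker T$ and $\ker A=\ker T^*$.  The last condition says that
$\clran A=\clran T$.

The next lemma is \cite[Proposition~4.2]{CDMM}, where it is deduced
from a refinement of Sebesty\'en's theorem.  It suffices to insert a
projection between two square roots, as in Kre\u{\i}n's well-known
formula for the shorted operator.

\begin{lema}
  \label{lem:optimal}
  Every $T\in\LL$ has an optimal pair, and $\ran T\cap\ker T=\{0\}$.
\end{lema}

\begin{proof}
  Let $T=A_0Q^2$ with $A_0,Q\in\Lp$, let $E$ be the orthogonal
  projection with the same kernel as $A_0Q$, and put $B=QEQ\ge0$.
  Then $A_0QE=A_0Q$, so $A_0B=T$, and
  $\ker B=\ker(EQ)=\ker(A_0Q^2)=\ker T$.  The same step applied to
  $T^*=BA_0$ gives $A\ge0$ with $T^*=BA$ and $\ker A=\ker T^*$.

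  If $Tx\in\ker T=\ker B$, then
  $\|A^{1/2}Bx\|^2=\langle BTx,x\rangle=0$, and so $Tx=0$.
\end{proof}

\begin{thm}[{\cite[Theorem~7.1]{CDMM}}]
  \label{thm:qa}
  These conditions on $T\in L(\HH)$ are equivalent:
  \begin{enumerate}
  \item $T$ lies in $\LL$ and is quasi-affine to a positive operator;
  \item $T$ lies in $\LL$ and the sum $\ran T+\ker T$ is direct and
    dense;
  \item $TX\ge0$ and $\ran T\subseteq\ran X$ for some positive
    quasi-affinity $X$;
  \item $T=AB$ for some $A,B\in\Lp$ with $\ker A=\{0\}$;
  \item $\sigma(T)$ contains no negative number, and $TX=XT^*$ and
    $\ran T\subseteq\ran X$ for some positive quasi-affinity $X$;
  \item $TG=GC$ and $\ran T\subseteq\ran(GG^*)$ for some $C\in\Lp$ and
    some quasi-affinity $G$.
  \end{enumerate}
\end{thm}

\begin{proof}
  (i) $\Rightarrow$ (ii): Let $TX=XC$, with $C\ge0$ and $X$ a
  quasi-affinity.  Then $X$ maps the dense subspace $\ran C+\ker C$
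  into $\ran T+\ker T$, which is therefore dense.  The sum is direct
  by Lemma~\ref{lem:optimal}.

  (ii) $\Rightarrow$ (iv): For an optimal pair $(A,B)$,
  $T=(A+P_{\ker T})B$.  The first factor is positive, with kernel
  $(\ran T)^\perp\cap(\ker T)^\perp=\{0\}$.

  (iv) $\Rightarrow$ (i), (v), (vi): Take $X=A$, $G=A^{1/2}$ and
  $C=GBG\ge0$.  Then $TG=GC$, $TX=ABA=XT^*$ and
  $\ran T\subseteq\ran X=\ran(GG^*)$.  By \eqref{eq:jacobson},
  $\sigma(T)\subseteq\sigma(C)\cup\{0\}$.

  (vi) $\Rightarrow$ (iii): Take $X=GG^*$, so that $TX=GCG^*\ge0$.

  (iii) or (v) $\Rightarrow$ (iv): By Douglas' lemma, $T=XB$ with $B$
  bounded.  Since $XBX=TX$ is selfadjoint and $\ran X$ is dense, $B$
  is selfadjoint.  In case (iii), $XBX\ge0$.  In case (v), the
  selfadjoint operator $X^{1/2}BX^{1/2}$ has no negative spectrum by
  \eqref{eq:jacobson}, and so is positive.  Either way
  $\langle Bx,x\rangle\ge0$ on a dense set, and hence $B\ge0$.
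\end{proof}

\section{Arbitrary operators in $\LL$}
\label{sec:general}

The remaining structure theorem relates any member of $\LL$ to two
operators covered by Theorem~\ref{thm:qa}.  The operators used below
are those of \cite[Section~8]{CDMM}, and the proof is included to show
that the previous section supplies everything needed.

\begin{thm}[{\cite[Theorem~8.3]{CDMM}}]
  Given $T\in L(\HH)$, let $P$ be the orthogonal projection onto
  $\M=\overline{\ran T+\ker T}$.  These conditions are equivalent:
  \begin{enumerate}
  \item $T\in\LL$;
  \item $TP$ lies in $\LL$ and has an optimal pair $(A,B)$ with
    $\ran T\subseteq\ran(AB^{1/2})$;
  \item $T=PT'$ for some $T'\in\LL$ having an optimal pair $(A,B)$
    with $A\M^\perp=\M^\perp$.
  \end{enumerate}
  When they hold, $TP$ and the operator $T'$ constructed below are
  quasi-affine to positive operators.
\end{thm}

\begin{proof}
  Write $P'=1-P$.  Assume (i), and let $(A,B)$ be optimal for $T$.
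  Since $\clran A\subseteq\M$, $A=PA=AP$.

  Put $B_1=PBP$.  Then $TP=AB_1$ and $\ker B_1=\ker(BP)=\ker(TP)$.  If
  $(TP)^*x=PBAx=0$, then $ABAx=0$, so $T^*x=BAx=0$, and thus $Ax=0$.
  Hence $(A,B_1)$ is optimal for $TP$.  By polar decomposition,
  $PB^{1/2}=B_1^{1/2}W$ for a partial isometry $W$, so
  $T=APB=AB_1^{1/2}WB^{1/2}$.  This gives (ii).

  Put $T'=(A+P')B$.  Then $PT'=T$, $A+P'$ is the identity on
  $\M^\perp$, and $\ker B\subseteq\ker T'\subseteq\ker T=\ker B$.  If
  $(T')^*x=0$, then $Ax+P'x\in\ker B\subseteq\M$, which forces
  $P'x=0$.  Then $T^*x=BAx=0$, so $Ax=0$ too.  Hence $(A+P',B)$ is
  optimal for $T'$, giving (iii).

  The positive operator $A_1=A+P_{\ker T}+P'$ has kernel
  $\M^\perp\cap\M=\{0\}$.  Since $TP=A_1B_1$ and $T'=A_1B$, the final
  assertion follows from Theorem~\ref{thm:qa}.

  (ii) $\Rightarrow$ (i): By Douglas' lemma, $T=AB^{1/2}Z$.  Put
  $Y=B^{1/2}+ZP'$.  As $\clran A=\clran(TP)\subseteq\M$, $AP'=0$.
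  Thus $AY^*=AB^{1/2}$, and $AY^*Y=TP+TP'=T$.

  (iii) $\Rightarrow$ (i): The subspace $\M^\perp$ reduces $A$, so
  $PA\ge0$ and $T=(PA)B$.
\end{proof}

\section{An example}

Proposition~\ref{prop:holder} is sharp already for a product of two
orthogonal projections, taken in the usual two-by-two
form~\cite{Halmos}.

\begin{Example}
  For $0<s\le1$, consider the product of projections on $\mathbb C^2$
  \begin{equation*}
    T_s=
    \begin{pmatrix} s&\sqrt{s(1-s)}\\ \sqrt{s(1-s)}&1-s\end{pmatrix}
    \begin{pmatrix} 1&0\\0&0\end{pmatrix}.
  \end{equation*}
  Then $\|T_s\|=\sqrt s$ and $T_s^2=sT_s$, so that
  $p(T_s)-p(0)1=s^{-1}(p(s)-p(0))T_s$ for every polynomial $p$.  Let
  $T$ be the orthogonal sum of the $T_s$ over the rational
  $s\in(0,1]$.  This is a product of two orthogonal projections,
  $\|T\|=1$, and
  \begin{equation*}
    \|p(T)-p(0)1\|=[p].
  \end{equation*}
  So equality holds in \eqref{eq:holder} for all polynomials.

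  Now let $p_n(t)=(1-t)^n$.  Evaluation at $t=1/n$ gives
  $[p_n]\ge(1-e^{-1})\sqrt n$.  On the other hand, for $0<\alpha<1/2$
  and $s,t\in[0,1]$,
  \begin{equation*}
    |p_n(s)-p_n(t)|\le\min\{1,n|s-t|\}\le n^\alpha|s-t|^\alpha ,
  \end{equation*}
  so the norm of $p_n$ in $C^\alpha([0,1])$ is at most $1+n^\alpha$.
  Consequently $T$ has no continuous $C^\alpha([0,1])$ functional
  calculus for any $\alpha<1/2$.
\end{Example}

\end{document}
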